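\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of rigidity]{A short proof of rigidity for a partially
overdetermined problem in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jia, Lu, Xia and Zhang which
characterizes capillary spherical caps by a Serrin-type partially
overdetermined problem in the half-space. We write down a vector field that is
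tangent to the boundary and whose divergence has a sign, so that one
application of the divergence theorem gives the result. The same argument shows
that the $W^{2,2}$ hypothesis of the theorem can be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec-1}

Two classical theorems single out the round sphere. By Alexandrov \cite{Ale62},
it is the only connected closed embedded hypersurface in $\R^{n+1}$ with
constant mean curvature. By Serrin \cite{Ser71}, it is the only possible
boundary of a smooth bounded domain on which $\Delta f=1$ has a solution with
constant Dirichlet and Neumann data. Both theorems were first obtained by moving
planes. Weinberger \cite{Wei71} gave an integral proof of the second one, which
Magnanini--Poggesi \cite{MP20a} later recast as an integral identity.

For a drop resting on a hyperplane, the sphere is replaced by a spherical cap,
and the analogue of Alexandrov's theorem is due to Wente \cite{Wen80}.
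Serrin-type theorems for caps with a right contact angle were found by
Pacella--Tralli \cite{PT20} in convex cones and by Guo--Xia \cite{GX19} in a
half-ball; see \cite{Pog22,MP24} for the associated identities.
Jia--Lu--Xia--Zhang \cite{JLXZ24} treated all contact angles in the half-space.
Their method has since been carried over to the half-ball \cite{JLXZ23}, to
space forms \cite{Xie25} and to the constant mean curvature equation
\cite{Li26}. The purpose of this note is to simplify the proof of their
half-space theorem.

We work in the setting of \cite{JLXZ24}. Write $\R^{n+1}_+=\{x_{n+1}>0\}$,
$n\ge1$, and let $E_{n+1}$ be the last coordinate vector. The set
$\Omega\subset\R^{n+1}_+$ is bounded, open and connected, and its boundary
consists of two $n$-dimensional pieces: a smooth compact hypersurface
$\Sigma=\overline{\partial\Omega\cap\R^{n+1}_+}$ and a flat part
$T=\partial\Omega\cap\partial\R^{n+1}_+$. Their intersection $\Gamma$ is an
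$(n-1)$-dimensional submanifold. The outward unit normals are $\nu$ on $\Sigma$
and $\bar N=-E_{n+1}$ on $T$. For constants $c,c_0\in\R$, the problem is
\begin{equation}\label{eq-problem}
\begin{cases}
\Delta f=1&\text{in }\Omega,\\
f=0,\quad f_\nu=c_0&\text{on }\Sigma,\\
f_{\bar N}=c&\text{on }T.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{JLXZ24}}]\label{Thm-rigid}
Suppose that $f\in W^{1,\infty}(\Omega)\cap W^{2,2}(\Omega)$ solves
\eqref{eq-problem} and that $f\le0$. Then $c_0>0$, and there is a point $z$ with
$z_{n+1}=(n+1)c$ such that
\[
\Omega=B_{(n+1)c_0}(z)\cap\R^{n+1}_+,\qquad
f(x)=\frac{|x-z|^2-(n+1)^2c_0^2}{2(n+1)}.
\]
Thus $\Sigma$ is a spherical cap, and its contact angle $\theta$ with
$\partial\R^{n+1}_+$ satisfies $\cos\theta=-c/c_0$.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] The radius appears as $(n+1)c$ in the preprint of \cite{JLXZ24}. This
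is a misprint, as the formula for $f$ given there shows.
\item[(ii)] The hypothesis $f\in W^{2,2}(\Omega)$ is not needed; see Proposition
\ref{Prop-bounded}.
\item[(iii)] The paper \cite{JLXZ24} also contains quantitative stability
theorems. These are separate statements, and we do not reprove them.
\end{itemize}
\end{remark}

The proof uses the two functions
\begin{equation}\label{eq-hP}
h=\frac{|x-(n+1)cE_{n+1}|^2}{2(n+1)}-f,\qquad
P=\frac{|\nabla f|^2-c_0^2}{2}-\frac{f}{n+1},
\end{equation}
and the vector field
\begin{equation}\label{eq-X}
X=P\,\nabla h+f\,\nabla^2h\,\nabla h .
\end{equation}
We shall see that $X$ vanishes on $\Sigma$, is tangent to $T$, and satisfies
\[
\Div X=f\,|\nabla^2h|^2\le0 .
\]
This forces $\nabla^2h=0$, so $f$ is quadratic.

The function $P$ is Weinberger's \cite{Wei71}. The harmonic function $h$ and the
weighted quantity $f|\nabla^2h|^2$ come from Magnanini--Poggesi
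\cite{MP20a,MP20b}, and the center of the quadratic in \eqref{eq-hP} is the one
chosen in \cite{JLXZ24}. What changes here is the way they are combined. The
proof in \cite{JLXZ24} starts from the subharmonicity of $P$ and integrates
$f\Delta P$. This produces $\int_\Omega P$ and several boundary integrals, which
cancel after five integrations by parts in all. The constants are then
identified by means of a reference radius, a balancing formula and a
Minkowski-type formula. We use only the \emph{first} derivatives of $P$. The
interior terms cancel by the symmetry of $\nabla^2h$, and the flux of $X$ is zero
point by point, so there is no boundary integral to evaluate. The constants are
read off from the quadratic, as was done for the half-ball in \cite{JLXZ23}.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{Sec-2} records the form of the divergence theorem that we need.
Section \ref{Sec-3} contains the computation of $\Div X$ and the proof of
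Theorem \ref{Thm-rigid}. Section \ref{Sec-4}, which is not used in that proof,
removes the $W^{2,2}$ hypothesis.

\section{Preliminaries}\label{Sec-2}

All differential operators are Euclidean. Subscripts $i,j$ on functions denote
partial derivatives, and repeated indices are summed from $1$ to $n+1$. The
contact angle is given by $\cos\theta=\langle\nu,E_{n+1}\rangle$ on $\Gamma$.

Near a point of $\partial\Omega\setminus\Gamma$, a solution of
\eqref{eq-problem} satisfies a Dirichlet or a Neumann problem with smooth data
on a smooth boundary. Hence $f\in C^\infty(\overline\Omega\setminus\Gamma)$ by
standard elliptic regularity, and the boundary conditions hold pointwise away
from $\Gamma$. The edge $\Gamma$ is handled by the usual cut-off argument;
compare \cite[Lemma 2.1]{PT20}.

\begin{lemma}\label{Lem-div}
Let $Y\in L^2(\Omega;\R^{n+1})$ be smooth on $\overline\Omega\setminus\Gamma$
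and tangent to $\partial\Omega\setminus\Gamma$. If $\Div Y\le0$ in $\Omega$,
then $\Div Y\equiv0$.
\end{lemma}

\begin{proof}
Put $d=\dist(\cdot,\Gamma)$, $\chi_\varepsilon=\min\{1,(d/\varepsilon-1)_+\}$
and $U_\varepsilon=\Omega\cap\{d<2\varepsilon\}$. Since $\Gamma$ is compact and
has codimension two, $|U_\varepsilon|\le C\varepsilon^2$. The field
$\chi_\varepsilon Y$ vanishes near $\Gamma$ and has no flux through the rest of
$\partial\Omega$. The divergence theorem gives
\[
\int_\Omega\chi_\varepsilon\,|\Div Y|\,\rd x
=\int_\Omega\langle Y,\nabla\chi_\varepsilon\rangle\,\rd x
\le\frac{|U_\varepsilon|^{1/2}}{\varepsilon}\,\|Y\|_{L^2(U_\varepsilon)} .
\]
As $\varepsilon\downarrow0$, the right side tends to $0$ and
$\chi_\varepsilon\uparrow1$ in $\Omega$.
\end{proof}

\section{A Divergence Identity and Rigidity}\label{Sec-3}

\begin{proposition}\label{Prop-X}
Let $f$ solve \eqref{eq-problem}. The field $X$ in \eqref{eq-X} is tangent to
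$\partial\Omega\setminus\Gamma$, and
\begin{equation}\label{eq-divX}
\Div X=f\,|\nabla^2h|^2\quad\text{in }\Omega .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq-hP} we have $h_{ij}=\frac{\delta_{ij}}{n+1}-f_{ij}$. Therefore
\[
\Delta h=0,\qquad P_j=f_if_{ij}-\frac{f_j}{n+1}=-f_ih_{ij}.
\]
Using these two facts, we get
\[
\Div X=(Ph_j+fh_{ij}h_i)_j
=-f_ih_{ij}h_j+f_jh_{ij}h_i+fh_{ij}h_{ij}
=f\,|\nabla^2h|^2 .
\]

On $\Sigma\setminus\Gamma$ we have $f=0$ and $\nabla f=c_0\nu$. Hence $P=0$ and
$X=0$ there.

On $T\setminus\Gamma$ we have $h_{n+1}=-c-f_{n+1}=0$. Differentiating along $T$
gives $h_{i,n+1}=0$ for $i\le n$. Hence each term of
\[
\langle X,E_{n+1}\rangle=Ph_{n+1}+f\,h_{i,n+1}\,h_i
\]
is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-rigid}]
First, $f<0$ in $\Omega$: an interior zero would be a maximum point, where
$\Delta f\le0$. Next, $X\in L^2(\Omega)$, because $f$, $P$ and $\nabla h$ are
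bounded and $\nabla^2h\in L^2(\Omega)$. Proposition \ref{Prop-X} and Lemma
\ref{Lem-div} now give $\nabla^2h\equiv0$. Since $\Omega$ is connected and
$f<0$, there are $z\in\R^{n+1}$ and $r>0$ with
\[
f(x)=\frac{|x-z|^2-r^2}{2(n+1)},\qquad
\Omega\subset D:=B_r(z)\cap\R^{n+1}_+ .
\]
The Dirichlet condition gives $\Sigma\subset\partial B_r(z)$, so the convex set
$D$ does not meet $\partial\Omega$. Thus $\Omega=D$, and $\nu=(x-z)/r$ on
$\Sigma$. Evaluating on $\Sigma$, $T$ and $\Gamma$ respectively, we find
\[
c_0=f_\nu=\frac{r}{n+1}>0,\qquad
c=-f_{n+1}=\frac{z_{n+1}}{n+1},\qquad
\cos\theta=-\frac{z_{n+1}}{r}=-\frac{c}{c_0}.\qedhere
\]
\end{proof}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] The symmetric tensor $S=P\,{\rm Id}+f\,\nabla^2h$ is divergence-free
and vanishes on $\Sigma$, and $X=S\nabla h$. This explains the choice of $X$. A
different divergence-free tensor, built from $\nabla^2f$ alone, is used in the
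proof of Serrin's theorem in \cite{BNST08}.
\item[(ii)] The condition $f_\nu=c_0$ was used in Proposition \ref{Prop-X} only
to get $X=0$ on $\Sigma$. Without it, for any constant $c_0$ in \eqref{eq-hP},
the flux of $X$ through $\Sigma$ is $\frac12(f_\nu^2-c_0^2)h_\nu$. For
$f\in W^{1,\infty}(\Omega)\cap W^{2,2}(\Omega)$, the cut-off of Lemma
\ref{Lem-div} and dominated convergence then turn \eqref{eq-divX} into
\[
\int_\Omega(-f)\,|\nabla^2h|^2\,\rd x
=\frac12\int_\Sigma(c_0^2-f_\nu^2)\,h_\nu\,\rd A .
\]
This is the identity on which \cite{JLXZ24} bases both rigidity and stability
for \eqref{eq-problem}; for $T=\emptyset$ it is that of \cite{MP20a}. So
\eqref{eq-divX} is a pointwise form of those identities.
\end{itemize}
\end{remark}

\section{Removing the $W^{2,2}$ Hypothesis}\label{Sec-4}

The hypothesis $f\in W^{2,2}(\Omega)$ served only to ensure that
$X\in L^2(\Omega)$. Thanks to the factor $f$ in front of $\nabla^2h$, this is
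automatic.

\begin{proposition}\label{Prop-bounded}
If $f\in W^{1,\infty}(\Omega)$ solves \eqref{eq-problem}, then $X$ is bounded.
Consequently, Theorem \ref{Thm-rigid} holds without the hypothesis
$f\in W^{2,2}(\Omega)$.
\end{proposition}

\begin{proof}
It suffices to bound $f\,\nabla^2h$. Let $L$ be an upper bound for $|\nabla f|$
and $|\nabla h|$ on $\Omega$. Fix $x\in\Omega$ and put
$\delta=\dist(x,\Sigma)$.

Choose $y\in\Sigma\setminus\Gamma$ with $|x-y|\le2\delta$. The segment from $x$
to $y$ lies in $\R^{n+1}_+$, so it first meets $\partial\Omega$ at a point of
$\Sigma\setminus\Gamma$, where $f=0$. Hence $|f(x)|\le2L\delta$.

The convex set $B_\delta(x)\cap\R^{n+1}_+$ contains $x$ and misses
$\partial\Omega$, so it lies in $\Omega$. Its flat face, if there is one, lies
in $T\setminus\Gamma$, where $h_{n+1}=0$. By even reflection, $h$ extends from
this set to a harmonic function on $B_\delta(x)$ with $|\nabla h|\le L$. The
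interior gradient estimate for the harmonic functions $h_i$ gives
$|\nabla^2h(x)|\le C(n)L/\delta$. Therefore
$|f(x)|\,|\nabla^2h(x)|\le2C(n)L^2$.
\end{proof}

\end{document}
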